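# Coronas and strongly self-absorbing C\*-algebras: a short proof without property (T)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a strongly self-absorbing C\*-algebra. Farah and Szabó proved that, for a σ-unital C\*-algebra $A$, separable $D$-stability of $A$, of its multiplier algebra, and of its stable corona are equivalent. They also proved that the corona of such an algebra is $D$-saturated. We give short proofs of both theorems in full generality. Representations of property (T) groups are replaced by four explicit unitaries and a counting argument with three sets. Order zero maps are replaced by a telescoping sum, which embeds $D$ directly into the multiplier algebra.

## 1. Introduction

Throughout, $D$ is a *strongly self-absorbing* C\*-algebra: it is separable, unital and different from $\mathbb C$, and $d\mapsto d\otimes 1$ is approximately unitarily equivalent to an isomorphism $D\to D\otimes D$. A C\*-algebra $A$ is *$D$-stable* if $A\cong A\otimes D$. It is *separably $D$-stable* if each of its separable subsets lies in a separable $D$-stable C\*-subalgebra.

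We write $M(A)$ for the multiplier algebra, $Q(A)=M(A)/A$ for the corona, $A_\infty=\ell^\infty(A)/c_0(A)$ for the sequence algebra, and $\mathcal K$ for the compact operators on a separable infinite-dimensional Hilbert space. We disregard the trivial case $A=0$.

We prove the two main theorems of Farah and Szabó [FS].

**Theorem A.** *Let $A$ be σ-unital and separably $D$-stable. For every separable C\*-subalgebra $C\subseteq Q(A)$ there is a unital ∗-homomorphism $D\to Q(A)\cap C'$.*

Since $D$ is simple, this map is injective whenever $Q(A)\ne0$. One then says that $Q(A)$ is *$D$-saturated*.

**Theorem B.** *For a σ-unital C\*-algebra $A$, the following are equivalent.*

1. *$A$ is separably $D$-stable.*
2. *$Q(\mathcal K\otimes A)$ is separably $D$-stable.*
3. *$M(A)$ is separably $D$-stable.*

*The implications (2)⇒(3)⇒(1) hold without σ-unitality.*

### Previous proofs

Farah [Fa] proved Theorem A for stabilizations of separable unital $D$-stable algebras. Building on Wassermann [Wa], he also used property (T) to show that the Calkin algebra is not $D$-saturated. The proof of the general theorems in [FS] has three parts.

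- Nonseparable algebras are handled with clubs and continuous model theory [FS, §1].
- For Theorem A, one constructs two order zero maps into the corona with commuting ranges. One then obtains a homomorphism from [HSWW, Lemma 6.8]; see [FS, §2].
- For (2)⇒(3), one takes a property (T) group with infinitely many finite-dimensional irreducible representations. One then proves a quantitative Schur lemma with Hilbert module coefficients [FS, §§3–4].

Li, Pagliero and Szabó [LPS] extended the results to group actions, building on these techniques. I know of no other proof of the general theorems.

### What is new

The contribution is a simpler proof, resting on two propositions.

**Proposition 2** constructs a ∗-homomorphism $D\to M(A)$ by an explicit formula. It gives Theorem A, (1)⇒(2) and (1)⇒(3) at once. It is also somewhat stronger than Theorem A: the embeddings into the corona lift to ∗-homomorphisms, and the lifts almost commute in norm with any prescribed finite set.

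**Proposition 4** replaces the whole property (T) argument. It shows that certain averaging maps are almost multiplicative on elements that almost commute with four explicit unitaries. Its proof uses only Lemma 3 and elementary Hilbert space estimates. No result about property (T), expanders or group representations is quoted.

A routine closing-off argument (Lemma 1) takes the place of the model theory.

Several ideas are borrowed. Gluing copies of $D$ along an approximate unit, and proving approximate multiplicativity of block averages, are the strategies of [Fa, FS]. Lemma 3 is a stripped-down form of the almost invariant measure argument that Burger [Bu], Shalom [Sh] and Kassabov [Ka] use to prove relative property (T). The use of linear permutations and Fourier transforms has precedents in work on quantum expanders [BT, GE, ABHHT].

## 2. Standard facts

Apart from basic C\*-algebra theory, we use the following four facts.

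**(F1)** $D$ is simple and nuclear, and $D\cong D^{\otimes\infty}$ [TW, 1.5, 1.6 and 1.11].

**(F2)** A separable C\*-algebra $B$ is $D$-stable if and only if there is a unital ∗-homomorphism $D\to M(B)_\infty\cap B'$. This criterion is due to Kirchberg and Rørdam; see [TW, Theorem 2.2].

**(F3)** There is a point-norm continuous path $(\gamma_t)_{t\in[0,1]}$ of unital ∗-homomorphisms $D\to D\otimes D$ with $\gamma_0(d)=1\otimes d$ and $\gamma_1(d)=d\otimes1$.

Indeed, [DW, Theorem 2.2] gives a continuous path of unitaries $(v_t)_{t\ge0}$ with $v_0=1$ and $v_t(1\otimes d)v_t^*\to d\otimes1$ for all $d$. The $K_1$-injectivity assumed there is automatic [Wi, Remark 3.3].

**(F4)** Let $h\in A$ be strictly positive and let $S\subseteq M(A)$ be countable. Then $C^*(h)$ contains an approximate unit $(e_m)$ for $A$, consisting of positive contractions, such that $e_{m+1}e_m=e_m$ and $\|[e_m,x]\|\to0$ for all $x\in S$. This is the usual quasicentral approximate unit [Ar], obtained from convex combinations of cutoff functions of $h$.

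An input of the same kind as (F3) is already present in [FS]. Applied to the algebra of paths in $D\otimes D$ from $1\otimes D$ to $D\otimes1$, the lemma quoted there from [HSWW] gives a homotopy between unital embeddings of $D$ into the two factors.

We now put (F2) in local form. Let $C$ be unital. A *test* for $C$ is a triple $(F,G,\varepsilon)$, where $F\subseteq C$ is finite, $G$ is a finite subset of the unit ball of $D$, and $0<\varepsilon\le1$. A unital, linear, ∗-preserving map $\varphi:D\to C$, not assumed bounded, *passes* the test if
$$
\|\varphi(d)\|<1+\varepsilon,\qquad
\|\varphi(cd)-\varphi(c)\varphi(d)\|<\varepsilon,\qquad
\|[\varphi(d),x]\|<\varepsilon
$$
for all $c,d\in G$ and $x\in F$.

**Lemma 1.** *For a unital C\*-algebra $C$, the following are equivalent.*

- *(a) $C$ is separably $D$-stable.*
- *(b) Every test is passed by a unital ∗-homomorphism.*
- *(c) Every test is passed by a unital, linear, ∗-preserving map.*

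*Proof.* (a)⇒(b). The set $F\cup\{1\}$ lies in a subalgebra $B\cong B\otimes D^{\otimes\infty}$. Embed $D$ as a sufficiently late tensor factor.

(b)⇒(c) is trivial.

(c)⇒(a). Let $x_1,x_2,\ldots\in C$. Take a countable dense unital ∗-subalgebra $D_0\subseteq D$ over $\mathbb Q[i]$, and write its unit ball as an increasing union of finite sets $G_k$. Recursively choose $\varphi_k$ passing $(F_k,G_k,1/k)$, where
$$
F_k=\{x_1,\dots,x_k\}\cup\bigcup_{j<k}\varphi_j(G_k).
$$
The increasing sets $F_k$ generate a separable unital C\*-algebra $B$ containing every $x_j$ and every $\varphi_j(D_0)$. The map $d\mapsto(\varphi_k(d))_k$ induces a contractive unital ∗-homomorphism $D_0\to B_\infty\cap B'$. It extends to $D$ by continuity, so $B$ is $D$-stable by (F2). ∎

## 3. Embedding $D$ into the multiplier algebra

**Proposition 2.** *Let $A$ be σ-unital and separably $D$-stable. Let $S\subseteq M(A)$ be countable, and let $(F,G,\varepsilon)$ be a test for $M(A)$. Then there is a unital ∗-homomorphism $\Phi:D\to M(A)$ that passes the test and satisfies $[\Phi(d),x]\in A$ for all $d\in D$ and $x\in S$.*

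*Proof.* **Step 1: reduction.** We may assume $F\subseteq S$. Let $h\in A$ be strictly positive, and choose a separable $D$-stable $B\subseteq A$ containing $h$, $Sh$ and $hS$. For $x\in S$ and $b\in B$ we have
$$
xb=\lim_m xh(h+1/m)^{-1}b\in B,
$$
and likewise $bx\in B$. The inclusion $B\subseteq A$ is nondegenerate, so $S\subseteq M(B)\subseteq M(A)$, and the last inclusion is unital. Replacing $A$ by $B$, we may assume that $A=A_0\otimes D^{\otimes\infty}$ with $A_0$ separable.

Let $\pi_k:D\to M(A)$ be the embedding as the $k$th factor of $D^{\otimes\infty}$. Then $[\pi_k(d),a]\to0$ for $a\in A$. Consequently,
$$
[\pi_k(d),x]\,a=[\pi_k(d),xa]-x[\pi_k(d),a]\longrightarrow0
\qquad(x\in M(A),\ a\in A).
\tag{3.1}
$$
Take $(e_m)$ as in (F4), using a strictly positive element of $A_0\otimes1$. Each $e_m$ then commutes with each $\pi_k(D)$.

**Step 2: choice of subsequences.** For $m\geq 1$ and $k<l$, define a ∗-homomorphism
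$$
\theta_{m,k,l}:C_0((0,1],D\otimes D)\to A,\qquad
f\otimes c\otimes d\mapsto f(e_m)\pi_k(c)\pi_l(d).
$$
For every $z$ in its domain and every $x\in S$, we claim that
$$
\lim_{m\to\infty}\ \limsup_{k\to\infty}\ \sup_{l>k}\ \|[\theta_{m,k,l}(z),x]\|=0.
\tag{3.2}
$$
By linearity and contractivity, it suffices to consider $z=f\otimes c\otimes d$. With $v=\pi_k(c)\pi_l(d)$, we have
$$
[f(e_m)v,x]=v[f(e_m),x]+[v,xf(e_m)].
$$
The second term tends to $0$ as $k,l\to\infty$, because $xf(e_m)\in A$. The first tends to $0$ as $m\to\infty$, uniformly in $k$ and $l$. This proves (3.2).

Define $\rho(d)\in C_0((0,1],D\otimes D)$ by $\rho(d)(t)=\gamma_t(d)-1\otimes d$. Choose finite sets $F=F_1\subseteq F_2\subseteq\cdots$ with union $S$, and finite sets $G=G_1\subseteq G_2\subseteq\cdots$ with dense union in $D$. By (3.2), we can choose first $m_1<m_2<\cdots$ and then $k_1<k_2<\cdots$ so that the maps
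$$
y_n=\theta_{m_n,k_n,k_{n+1}}\circ\rho:D\to A
$$
satisfy
$$
\|[y_n(d),x]\|<2^{-n}\varepsilon\qquad(d\in G_n,\ x\in F_n).
\tag{3.3}
$$
Relabel $e_{m_n}$ as $e_n$ and $\pi_{k_n}$ as $\pi_n$.

**Step 3: the telescoping sum.** Put
$$
\Phi_N=y_1+\dots+y_N+\pi_{N+1}.
$$
These maps take values in $C(\Omega,D^{\otimes\infty})$, where $\Omega$ is the spectrum of the commutative algebra $C^*(1,e_1,e_2,\dots)\subseteq M(A_0)$. By construction,
$$
y_n=0\ \text{ where }e_n=0,\qquad
y_n=\pi_n-\pi_{n+1}\ \text{ where }e_n=1.
\tag{3.4}
$$
Since $e_{n+1}e_n=e_n$, the value of $(e_1,\dots,e_N)$ at any point of $\Omega$ has the form $(0,\dots,0,t,1,\dots,1)$, with $t\in[0,1]$ in some position $j$. At that point $\Phi_N$ telescopes to
$$
y_j+\pi_{j+1}=(\pi_j\times\pi_{j+1})\circ\gamma_t,
$$
where $(\pi_j\times\pi_{j+1})(c\otimes d)=\pi_j(c)\pi_{j+1}(d)$. Hence $\Phi_N$ is a unital ∗-homomorphism.

By (3.4), $\Phi_N=\Phi_{N-1}$ wherever $e_N=1$. Thus $\Phi_N(d)e_m=e_m\Phi_N(d)$ does not depend on $N\ge m$. The bounded sequence $\Phi_N(d)$ therefore converges strictly, and the limits define a unital ∗-homomorphism $\Phi:D\to M(A)$.

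Finally, let $d\in G_j$ and $x\in F_j$ for some $j$. By (3.3), the series $\sum_n[y_n(d),x]$ converges in norm in $A$. Letting $N\to\infty$ in $[\Phi_N(d),x]a$ for $a\in A$, and using (3.1), gives
$$
[\Phi(d),x]=\sum_{n=1}^\infty[y_n(d),x]\in A.
$$
For $j=1$, this element has norm less than $\varepsilon$, so $\Phi$ passes the test. By density, $[\Phi(d),x]\in A$ for all $d\in D$ and $x\in S$. ∎

## 4. Four unitaries

Let $V$ be the additive group of periodic sequences $a=(a_0,a_1,\dots)$ with entries in $\mathbb Z/2$. The shift $(\sigma a)_k=a_{k+1}$ is an automorphism of $V$. On the countable group $X=V\times V$, consider the two automorphisms and the subset
$$
r(a,b)=(b,a+b),\qquad s(a,b)=(\sigma a,b),\qquad P=\{(a,b):a_0=1\}.
$$

**Lemma 3.** *Let $\mu$ be a finite positive measure on $X$. Suppose that $\mu(P)\le\beta$, and that $|\mu(gY)-\mu(Y)|\le\beta$ for $g\in\{r,s\}$ and all $Y\subseteq X$. Then $\mu(X\setminus\{0\})\le8\beta$.*

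*Proof.* Partition $X\setminus\{0\}$ into $Y_{10},Y_{01},Y_{11}$ according to the value of the first nonzero pair $(a_k,b_k)$. If $(a,b)\in(Y_{10}\cup Y_{11})\setminus P$, then the first $1$ in $a$ occurs at a position $k\ge1$, and $b$ vanishes before position $k$. Hence $s(a,b)\in Y_{10}$. It follows that
$$
\mu(Y_{10})+\mu(Y_{11})-\beta\le\mu(Y_{10})+\beta,
$$
so $\mu(Y_{11})\le2\beta$. Since $rY_{01}=Y_{11}$ and $rY_{11}=Y_{10}$, each of the other two sets has measure at most $3\beta$. ∎

For $n\ge1$, let $X_n$ consist of those $(a,b)$ for which the sequence of pairs $(a_k,b_k)$ has least period $n$. These sets are finite and nonempty, and they partition $X$. They are invariant under $r$ and $s$, because both automorphisms commute with $\sigma\times\sigma$. Let $p_n$ be the projection of $\ell^2(X)$ onto $\ell^2(X_n)$.

Let $\mathcal U=\{U_r,U_s,Z,W\}$ consist of the following unitaries on $\ell^2(X)$.

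- $U_r$ and $U_s$ are the permutation unitaries $U_g\delta_i=\delta_{g(i)}$.
- $Z$ is the diagonal unitary $Z\delta_{(a,b)}=(-1)^{a_0}\delta_{(a,b)}$.
- $W=\bigoplus_nW_n$, where $W_n$ is the Fourier matrix of size $|X_n|$, for any enumeration of $X_n$. We need only that $|W_{ij}|^2=1/|X_n|$ for $i,j\in X_n$.

All four commute with every $p_n$.

Now let $A$ be any C\*-algebra, and take $\mathcal K=\mathcal K(\ell^2(X))$. We identify an operator $u$ on $\ell^2(X)$ with $u\otimes1\in M(\mathcal K\otimes A)$. Every $x\in M(\mathcal K\otimes A)$ has matrix entries $x_{ij}\in M(A)$. Define
$$
E_n:M(\mathcal K\otimes A)\to M(A),\qquad E_n(x)=\frac1{|X_n|}\sum_{j\in X_n}x_{jj}.
$$
This is a unital, ∗-preserving $M(A)$-bimodule map, and $\|E_n(x)\|\le\|xp_n\|$.

**Proposition 4.** *For all contractions $x,y\in M(\mathcal K\otimes A)$ and all $n$,*
$$
\|E_n(yx)-E_n(y)E_n(x)\|\le10\max_{u\in\mathcal U}\|[u,x]p_n\|^{1/2}.
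$$

*Proof.* Put $\kappa=\max_{u\in\mathcal U}\|[u,x]p_n\|$, and note that $\kappa\le2$.

**Step 1: passing to a Hilbert space.** Represent $A$ faithfully and nondegenerately on a Hilbert space $L$, so that $M(\mathcal K\otimes A)$ acts on $\ell^2(X)\otimes L$. Fix a unit vector $\eta\in L$. View $\mathcal H=\ell^2(X\times X,L)$ as a space of $L$-valued matrices. For $w\in M(\mathcal K\otimes A)$, define $\Lambda(w)\in\mathcal H$ by
$$
\Lambda(w)_{ij}=|X_n|^{-1/2}(wp_n)_{ij}\,\eta.
$$
Then
$$
\|\Lambda(w)\|^2=\frac1{|X_n|}\sum_{j\in X_n}\|w(\delta_j\otimes\eta)\|^2.
$$
This formula and the Cauchy–Schwarz inequality give
$$
\|E_n(yw)\eta\|\le\|\Lambda(yw)\|\le\|\Lambda(w)\|\le\|wp_n\|.
\tag{4.1}
$$

For $u\in\mathcal U$, matrix conjugation $\alpha_u(\zeta)=u\zeta u^*$ is a unitary operator on $\mathcal H$. Since $u$ commutes with $p_n$, we have $\alpha_u\Lambda(w)=\Lambda(uwu^*)$. The vector $\xi=\Lambda(x)$ therefore satisfies
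$$
\|\xi\|\le1,\qquad
\|\alpha_u\xi-\xi\|\le\|(uxu^*-x)p_n\|\le\kappa\quad(u\in\mathcal U).
\tag{4.2}
$$

**Step 2: $\xi$ is almost diagonal.** For $Y\subseteq X$, let $\Pi_Y$ be the orthogonal projection on $\mathcal H$ that keeps the entries $(i,j)$ with $i-j\in Y$. Then $\mu(Y)=\|\Pi_Y\xi\|^2$ defines a finite measure on $X$.

For $g\in\{r,s\}$, we have $(\alpha_{U_g}\xi)_{g(i),g(j)}=\xi_{ij}$ and $g(i)-g(j)=g(i-j)$. Thus $\mu(Y)=\|\Pi_{gY}\alpha_{U_g}\xi\|^2$, and (4.2) gives
$$
|\mu(gY)-\mu(Y)|\le2\kappa.
$$
The operator $\alpha_Z$ negates the entries with $i-j\in P$ and fixes the others. Hence
$$
4\mu(P)=\|\alpha_Z\xi-\xi\|^2\le\kappa^2\le2\kappa.
$$
Apply Lemma 3 with $\beta=2\kappa$. Writing $\Delta=\Pi_{\{0\}}$ for the projection onto the diagonal matrices, we obtain
$$
\|\xi-\Delta\xi\|=\mu(X\setminus\{0\})^{1/2}\le4\sqrt\kappa.
\tag{4.3}
$$

**Step 3: $W$ averages the diagonal.** For $i\in X_n$,
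$$
(\alpha_W\Delta\xi)_{ii}=\sum_{j\in X_n}|W_{ij}|^2\,\xi_{jj}=|X_n|^{-1/2}E_n(x)\eta.
$$
All other diagonal entries vanish. This says that $\Delta\alpha_W\Delta\xi=\Lambda(1\otimes E_n(x))$. For $w=x-1\otimes E_n(x)$, we therefore have
$$
\Lambda(w)=\xi-\Delta\alpha_W\Delta\xi
=(\xi-\Delta\xi)+\Delta(\xi-\alpha_W\xi)+\Delta\alpha_W(\xi-\Delta\xi).
$$
By (4.2) and (4.3), $\|\Lambda(w)\|\le8\sqrt\kappa+\kappa\le10\sqrt\kappa$.

Since $E_n(yw)=E_n(yx)-E_n(y)E_n(x)$, the proposition follows from (4.1) by taking the supremum over $\eta$. ∎

## 5. Proofs of the theorems

*Proof of Theorem A.* Lift a countable dense subset of $C$ to a countable set $S\subseteq M(A)$. Apply Proposition 2 with any test, and compose $\Phi$ with the quotient map. ∎

*Proof of Theorem B.*

**(1)⇒(3).** This follows from Proposition 2 and Lemma 1.

**(1)⇒(2).** Every separable subset of $\mathcal K\otimes A$ lies in $\mathcal K\otimes B$ for some separable $B\subseteq A$, which we may enlarge to be $D$-stable. So $\mathcal K\otimes A$ is separably $D$-stable, and it is σ-unital. By Proposition 2, $M(\mathcal K\otimes A)$ satisfies condition (b) of Lemma 1. This condition passes to quotients, which gives (2).

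**(3)⇒(1).** Let $S\subseteq A$ be separable. Choose a separable $D$-stable $B\subseteq M(A)$ containing $S$ and $1$. Then $I=B\cap A$ is an ideal of $B$ containing $S$. By (F2), there is a unital ∗-homomorphism $D\to B_\infty\cap B'$. The canonical map $B\to M(I)$ is unital and fixes $I$, so composing gives a unital ∗-homomorphism $D\to M(I)_\infty\cap I'$. By (F2) again, $I$ is $D$-stable.

**(2)⇒(3).** Let $q:M(\mathcal K\otimes A)\to Q(\mathcal K\otimes A)$ be the quotient map. The $p_n$ are mutually orthogonal, so $\|xp_n\|\to0$ for $x\in\mathcal K\otimes A$. Hence $\limsup_n\|xp_n\|\le\|q(x)\|$ for every multiplier $x$. We therefore have a well-defined unital, ∗-preserving linear contraction
$$
\Psi:Q(\mathcal K\otimes A)\to M(A)_\infty,\qquad \Psi(q(x))=[(E_n(x))_n].
$$
Let $v,w$ be contractions in the corona. Lifting them to contractions and applying Proposition 4 gives
$$
\|\Psi(wv)-\Psi(w)\Psi(v)\|\le10\max_{u\in\mathcal U}\|[q(u),v]\|^{1/2}.
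\tag{5.1}
$$
Since the $E_n$ are bimodule maps, we also have
$$
[\Psi(v),a]=\Psi([v,q(1\otimes a)])\qquad(a\in M(A)).
\tag{5.2}
$$

Let $(F,G,\varepsilon)$ be a test for $M(A)$. By (2) and Lemma 1, some unital ∗-homomorphism $\varphi:D\to Q(\mathcal K\otimes A)$ passes the test
$$
\bigl(q(\mathcal U)\cup q(1\otimes F),\ G,\ \varepsilon^2/100\bigr).
$$
By (5.1) and (5.2), $\Psi\circ\varphi$ passes $(F,G,\varepsilon)$ in $M(A)_\infty$.

Lift $\Psi\circ\varphi$ to a unital, linear, ∗-preserving map $(\psi_n)_n:D\to\ell^\infty(M(A))$. To do so, take a real Hamel basis of $D_{\mathrm{sa}}$ containing $1$ and choose self-adjoint lifts of the images of its elements, lifting $1$ to $1$. The norm in $M(A)_\infty$ is a limit superior, and a test consists of finitely many strict inequalities. Thus $\psi_n$ passes $(F,G,\varepsilon)$ for all large $n$. By Lemma 1, $M(A)$ is separably $D$-stable.

The last two implications did not use σ-unitality. ∎

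**Remark.** By (5.1), $\Psi$ restricts to a unital ∗-homomorphism on the relative commutant of $q(\mathcal U)$. For $A=\mathbb C$ its range is commutative. So the relative commutant of these four unitaries in the Calkin algebra has a character. This gives an explicit example for [Fa, Theorem B].

## References

[ABHHT] A. Anshu, S. Balasubramanian, J. Haferkamp, A. W. Harrow and X. Tan, *Depth-1 expanders on the unitary group and applications*, arXiv:2609.01605.

[Ar] W. Arveson, *Notes on extensions of C\*-algebras*, Duke Math. J. 44 (1977), 329–355.

[BT] A. Ben-Aroya and A. Ta-Shma, *Quantum expanders and the quantum entropy difference problem*, arXiv:quant-ph/0702129.

[Bu] M. Burger, *Kazhdan constants for SL(3,ℤ)*, J. Reine Angew. Math. 413 (1991), 36–67.

[DW] M. Dadarlat and W. Winter, *On the KK-theory of strongly self-absorbing C\*-algebras*, Math. Scand. 104 (2009), 95–107.

[Fa] I. Farah, *The Calkin algebra, Kazhdan's property (T), and strongly self-absorbing C\*-algebras*, Proc. Lond. Math. Soc. 127 (2023); arXiv:2208.12301.

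[FS] I. Farah and G. Szabó, *Coronas and strongly self-absorbing C\*-algebras*, arXiv:2411.02274.

[GE] D. Gross and J. Eisert, *Quantum Margulis expanders*, arXiv:0710.0651.

[HSWW] I. Hirshberg, G. Szabó, W. Winter and J. Wu, *Rokhlin dimension for flows*, Comm. Math. Phys. 353 (2017), 253–316.

[Ka] M. Kassabov, *Universal lattices and unbounded rank expanders*, Invent. Math. 170 (2007), 297–326.

[LPS] X. Li, M. Pagliero and G. Szabó, *Corona algebras and strongly self-absorbing C\*-dynamics*, arXiv:2503.07515.

[Sh] Y. Shalom, *Bounded generation and Kazhdan's property (T)*, Publ. Math. IHÉS 90 (1999), 145–168.

[TW] A. S. Toms and W. Winter, *Strongly self-absorbing C\*-algebras*, Trans. Amer. Math. Soc. 359 (2007), 3999–4029.

[Wa] S. Wassermann, *C\*-algebras associated with groups with Kazhdan's property T*, Ann. of Math. 134 (1991), 423–431.

[Wi] W. Winter, *Strongly self-absorbing C\*-algebras are $\mathcal Z$-stable*, J. Noncommut. Geom. 5 (2011), 253–264.
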